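\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\map}{\dashrightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
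\numberwithin{equation}{section}

\begin{document}

\title[Codimension 1 del Pezzo foliations]{A short proof of the classification of codimension 1 del Pezzo foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Araujo and Druel classified the codimension $1$ Fano foliations of index $n-2$ on factorial klt
projective varieties of dimension $n\ge 3$. We give a short proof of their theorem by studying one
extremal contraction. The hardest case is that of a del Pezzo variety. There, a Jacobian bracket on the
section ring yields derivations that exhibit the variety as a cone. The proof does not use the existence
of minimal models, the Bogomolov--McQuillan theorem, or the classification of del Pezzo varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fano varieties of large index are rare. Kobayashi and Ochiai proved that the index of a Fano manifold of
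dimension $n$ is at most $n+1$, and that the two largest values occur only for $\bP^n$ and for
quadrics \cite{KO73}. The next value, $n-1$, is that of del Pezzo manifolds.

Foliations behave in a similar way. A foliation $\sF\subsetneq T_X$ on a normal projective variety is
\emph{$\bQ$-Fano} when $-K_\sF$ is $\bQ$-Cartier and ample. Its \emph{index} $i_\sF$ is the largest
rational number for which $-K_\sF\sim_\bQ i_\sF L$ with $L$ Cartier. The index $i_X$ of a $\bQ$-Fano
variety is defined in the same way from $-K_X$. The index of a foliation never exceeds its rank $r$, and
equality forces $X$ to be a cone \cite{ADK08,AD14,Hor14}. Following \cite{AD13}, one calls $\sF$ a
\emph{del Pezzo foliation} when $r\ge2$ and $i_\sF=r-1$.

Loray, Pereira and Touzet determined the codimension $1$ del Pezzo foliations on Fano manifolds of Picard
number $1$ \cite[Proposition 3.7]{LPT13}. Araujo and Druel then allowed singularities and arbitrary
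Picard number. Our purpose is to give a simpler proof of their result. Normal generalized cones are
recalled in Definition~\ref{def:cone}.

\begin{thm}[{\cite[Theorem 1.3]{AD14}}]\label{thm:main}
Let $X$ be a factorial klt projective variety of dimension $n\ge3$, and let $\sF$ be a del Pezzo
foliation of codimension $1$ on $X$.
\begin{enumerate}
\item If $\rho(X)=1$, then $X$ is $\bQ$-Fano and we are in one of three cases.
\begin{enumerate}
\item $X\simeq\bP^n$, and $\sF$ has degree $1$.
\item $X$ is a quadric in $\bP^{n+1}$, possibly singular, and $\sF$ is a pencil of hyperplane sections.
\item $X$ is a normal generalized cone over a factorial klt projective surface $Z$ with $\rho(Z)=1$.
The foliation is the pullback under $X\map Z$ of the foliation defined by a nonzero global vector field
on $Z$. The indices are $i_X=n-1$ and $i_Z=1$.
\end{enumerate}
\item If $\rho(X)\ge2$, then $X\simeq\bP_{\bP^1}(\sE)$, and there is an exact sequence of vector bundles
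$0\to\sK\to\sE\to\sV\to0$ with the following properties. Write $q\colon Z=\bP_{\bP^1}(\sK)\to\bP^1$. Then
$\sF$ is the pullback, under the linear projection $X\map Z$, of the foliation defined by a nonzero
section of $T_Z\otimes q^*\det(\sV)^*$. Moreover $\sE\simeq\sV\oplus\sK$, and $(\sV,\sK)$ is one of
\begin{enumerate}
\item $\big(\sO(2),\ \sO(a)^{\oplus2}\big)$ with $a\ge1$;
\item $\big(\sO(1)^{\oplus2},\ \sO(a)^{\oplus2}\big)$ with $a\ge1$;
\item $\big(\sO(1),\ \sO(a)\oplus\sO(b)\big)$ with $a,b\ge1$ and $a\ne b$.
\end{enumerate}
\end{enumerate}
\end{thm}

In \cite{AD14}, the conclusion on indices in (1c) is that $i_X>n-2$ and $i_Z=k(i_X-n+2)$ for a positive
integer $k$. The statement above gives this with $k=1$.

The original proof first shows that $K_X-K_\sF$ is not pseudo-effective. This uses the existence of
minimal models \cite{BCHM10}, the rational connectedness of klt Fano varieties \cite{HM07}, and a theorem
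of \cite{ADK08} on relative anticanonical divisors. The cones come from the Kobayashi--Ochiai theorem for
foliations, which rests on the Bogomolov--McQuillan theorem \cite{BM16} and on a study of log leaves and
of the family of leaves. The remaining cases use Fujita's classification of del Pezzo varieties, the
classification of polarized varieties with $K_X+(n-2)L$ not nef, and the description in \cite{AD13} of
del Pezzo foliations on projective bundles. H\"oring \cite{Hor14} and Liu \cite{Liu23} have since
generalized the Kobayashi--Ochiai theorem for foliations, again by means of algebraicity criteria and
families of leaves. We know of no other proof of Theorem~\ref{thm:main} in full.

We use none of the results in the last paragraph. An application of Stokes' theorem shows that $K_X-K_\sF$
is not nef, and this provides an extremal contraction. If it is of fiber type, restricting the twisted
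$1$-form of $\sF$ to a general fiber settles every case but one. If it is birational, induction on the
Picard number gives a contradiction. The case left over is the following, and its proof is the main new
part of the paper.

\begin{thm}\label{thm:cone}
Let $X$ be a factorial klt projective variety of dimension $n\ge3$ with $\Pic(X)=\bZ L$, where $L$ is
ample and $-K_X\sim(n-1)L$. Let $\sF$ be a codimension $1$ foliation with $-K_\sF\sim(n-2)L$. Then
$(X,L)$ is a normal generalized cone, and $(X,\sF)$ is as in Theorem~\ref{thm:main}\textup{(1c)}.
\end{thm}

Here $\sF$ is given by a $1$-form $\omega$ of degree $1$ on the affine cone over $X$. Dividing
$df_1\wedge\dots\wedge df_{n-1}\wedge d\omega$ by a volume form defines a bracket on the section ring of
$L$. This bracket first gives vector fields that span $\sF$, and hence a rational first integral. It then
gives $n-2$ commuting derivations of degree $-1$, which split polynomial variables off the ring.

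Several ideas are borrowed. The link between positivity of the conormal bundle and its first cohomology
group is studied in \cite[Section 4]{LPT18}, following \cite{Dem02}; Lemma~\ref{lem:stokes} is an
elementary instance of it. Jacobian brackets go back to Nambu \cite{Nam73}. Lie's integrating factor is
applied to automorphism groups of foliations in \cite{PS02}. Detecting cones by derivations of degree $-1$
is Wahl's method \cite{Wah83}. The distinction between pencils with and without a reducible member, and
Halphen's count of multiple members, are taken from \cite{LPT13}. The icosahedral cover in Step 3 of
Section~\ref{sec:cone} and the use of lines against birational contractions are from \cite{AD14}. The
subbundle $\sK$ appears in \cite[Section 9]{AD13}, and the bound on fiber dimensions in
Lemma~\ref{lem:birational} follows Fujita's argument \cite{Fuj87}.

\medskip

Section~\ref{sec:fano} states the results that we quote, none of which concerns foliations, and proves
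three short lemmas. Section~\ref{sec:fol} shows that $K_X-K_\sF$ is not nef. Theorem~\ref{thm:cone} is
proved in Section~\ref{sec:cone}, and Theorem~\ref{thm:main} in Section~\ref{sec:class}.

\medskip

\noindent{\bf Notation and conventions.}
Varieties are integral and defined over $\bC$, and klt varieties are normal. A normal variety is
\emph{factorial} if all its Weil divisors are Cartier. We write $X_\reg$ for the smooth locus and
$\Omega^{[1]}_X$ for the reflexive hull of $\Omega^1_X$. Thus a section of $\Omega^{[1]}_X(D)$ is a
$1$-form on $X_\reg$ with values in $\sO_X(D)$. Projective bundles parametrize quotients of rank $1$.
Contraction with a vector field $v$ is written $\iota_v$.

\section{Fano varieties of large index and two non-vanishing results}\label{sec:fano}

\subsection{Klt varieties}

\begin{say}\label{say:klt}
Let $X$ be a klt projective variety and $D$ a Cartier divisor on $X$. We use the following facts.
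\begin{enumerate}
\item $X$ has rational singularities, and so is Cohen--Macaulay. A normal finite cover of $X$ that is
\'etale in codimension $1$ is klt \cite[5.22 and 5.20]{KM98}.
\item (Vanishing.) If $\phi\colon X\to Y$ is a morphism onto a projective variety and $D-K_X$ is
$\phi$-nef and $\phi$-big, then $R^j\phi_*\sO_X(D)=0$ for $j>0$ \cite[1-2-5 and 1-2-6]{KMM87}.
\item (Base point freeness.) If $D$ is nef and $D-K_X$ is ample, then $D$ is semiample \cite[3.3]{KM98}.
\item (Contraction.) Suppose that $X$ is factorial, $D$ is not nef, and $D-K_X$ is ample. Then there is a
morphism $\phi\colon X\to Y$ with connected fibers onto a normal projective variety, such that $-D$ is
$\phi$-ample, $\rho(Y)=\rho(X)-1$, and
\[
\Pic(X)=\bZ H\oplus\phi^*\Pic(Y)
\]
for a $\phi$-ample divisor $H$. If $\phi$ is birational and contracts a prime divisor $E$, then $E$ is the
whole exceptional locus, $-E$ is $\phi$-ample, and $Y$ is klt \cite[3.7, 3.17, 3.36 and 3.43]{KM98}.
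\item (Extension.) If $\mu\colon\tilde X\to X$ is a log resolution, then
$\mu_*\Omega^1_{\tilde X}=\Omega^{[1]}_X$ \cite[Theorem 1.4]{GKKP11}.
\end{enumerate}
\end{say}

\subsection{Projective spaces and quadrics}

We need the classical characterizations due to Kobayashi--Ochiai and Fujita.

\begin{thm}[{see \cite[Theorem 1.1]{Fuj90}, \cite{Fuj87} and \cite[Theorem 3.1.6]{BS95}}]\label{thm:ko}
Let $H$ be an ample Cartier divisor on a projective variety $F$ of dimension $m\ge1$.
\begin{enumerate}
\item If $H^m=1$ and $h^0(F,H)\ge m+1$, then $(F,H)\simeq(\bP^m,\sO(1))$.
\item Suppose that $F$ is klt and $-K_F\sim iH$ for an integer $i\ge m$. Then either $i=m+1$ and
$(F,H)\simeq(\bP^m,\sO(1))$, or $i=m$ and $|H|$ embeds $F$ as a quadric in $\bP^{m+1}$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:forms}
Let $F$ be a projective space of positive dimension, or a quadric of rank at least $4$.
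\begin{enumerate}
\item $H^0(F,\Omega^{[1]}_F(1))=0$.
\item If $F$ is not a quadric of rank $4$, then each $\omega\in H^0(F,\Omega^{[1]}_F(2))$ with
$\omega\wedge d\omega=0$ equals $\ell_0\,d\ell_1-\ell_1\,d\ell_0$ for some linear forms $\ell_0,\ell_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the smooth locus of the punctured affine cone over $F$, and $e$ the Euler vector field.
Sections of $\Omega^{[1]}_F(k)$ are the $1$-forms $\omega$ on $U$ of degree $k$ with $\omega(e)=0$. Every
$1$-form on $U$ is the restriction of a polynomial form. For a projective space this is Hartogs' theorem.
For a quadric $\{Q=0\}$, the cone is Cohen--Macaulay and the complement of $U$ has codimension at least
$3$. Hence $H^1(U,\sO_U)=0$, and the conormal sequence gives the claim.

If $k=1$, then $\omega=d\ell$ with $\ell$ linear, and $\ell=\omega(e)=0$. This proves (1).

If $k=2$, then $\omega=dP+\iota_e\eta$, where $P$ is a quadratic form and $\eta$ is a constant $2$-form.
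Since $P=\omega(e)$ vanishes on $U$, we have $\omega=\iota_e\eta$ and $d\omega=2\eta$ on $U$.
Differentiating $\omega\wedge d\omega=0$ shows that $\eta\wedge\eta$ restricts to zero on $U$. It is enough
to prove that $\eta\wedge\eta=0$, for then $\eta=d\ell_0\wedge d\ell_1$. This is clear for a projective
space. For a quadric, the coefficients of $\eta\wedge\eta\wedge dQ$ are linear forms vanishing on $U$, so
they are zero. Thus $\eta\wedge\eta$ is divisible by every value of $dQ$. These values span a space of
dimension at least $5$, so the $4$-form $\eta\wedge\eta$ is zero.
\end{proof}

\subsection{Del Pezzo varieties}

All that we need about del Pezzo varieties is the existence of good divisors.

\begin{thm}[{\cite{Ale91}, \cite[Main Theorem]{Amb99}}]\label{thm:ladder}
Let $X$ be a klt projective variety of dimension $n\ge2$, and $L$ an ample Cartier divisor with
$-K_X\sim(n-1)L$. Then $|L|$ is nonempty, and its general member is a klt variety.
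\end{thm}

\begin{cor}\label{cor:ladder}
In this situation $L^n\le9$. Moreover, there are $s_1,\dots,s_n\in H^0(X,L)$ such that the scheme
$\Gamma=\{s_1=\dots=s_{n-1}=0\}$ is a smooth curve in $X_\reg$, on which $s_n$ has only simple zeros.
\end{cor}

\begin{proof}
By adjunction we can apply Theorem~\ref{thm:ladder} repeatedly, and we obtain a chain
$X\supset\dots\supset S\supset\Gamma$ that ends with a surface and a smooth curve of genus $1$. Sections
of $L$ lift at each step, because $H^1(\sO)=0$ on a klt Fano variety. The line bundle $L|_\Gamma$ has
positive degree, so it has a section with simple zeros. Since $\Gamma$ is a smooth complete intersection
of Cartier divisors, $X$ is smooth along $\Gamma$. Finally, $S$ is Gorenstein and klt, so it has Du Val
singularities. Its minimal resolution has nef and big anticanonical class, and Noether's formula gives
$L^n=K_S^2\le9$.
\end{proof}

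\subsection{Two non-vanishing results}

\begin{lemma}\label{lem:top}
Let $H$ be an ample Cartier divisor on a projective variety $E$ of dimension $m$. Then
$H^m(E,\sO_E(-tH))\ne0$ for some $t\in\{1,\dots,m+1\}$.
\end{lemma}

\begin{proof}
Let $\nu\colon\tilde E\to E$ be a resolution. The polynomial $\chi(K_{\tilde E}+t\nu^*H)$ has degree $m$,
and by vanishing it equals $h^0(K_{\tilde E}+t\nu^*H)$ for $t\ge1$. So this number is nonzero for some
$t\in\{1,\dots,m+1\}$. The trace map embeds $\nu_*\sO(K_{\tilde E})$ in the dualizing sheaf of $E$, and we
conclude by duality.
\end{proof}

\begin{lemma}\label{lem:stokes}
Let $M$ be a divisor on a smooth projective variety $W$ of dimension $n\ge2$. If $\kappa(M)\ge0$ and there
is a nonzero $\omega\in H^0(W,\Omega^1_W(-M))$, then $H^1(W,\sO_W(M))\ne0$.
\end{lemma}

\begin{proof}
Take a root of a nonzero section of a multiple of $M$, and resolve a component of the resulting cover.
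This gives a smooth projective variety $W'$, a generically finite surjection $\pi\colon W'\to W$, and a
nonzero section $s$ of $\pi^*M$. The holomorphic $1$-form $\alpha=s\,\pi^*\omega$ is nonzero, and it is
closed because $W'$ is projective.

Let $\theta$ be a K\"ahler form on $W$. Then $\omega\wedge\theta^{n-1}$ is a $\bar\partial$-closed
$(n,n-1)$-form with values in $\sO_W(-M)$. Suppose that $H^1(W,\sO_W(M))=0$. By Serre duality,
$\omega\wedge\theta^{n-1}=\bar\partial u$ for a form $u$ of type $(n,n-2)$ with values in $\sO_W(-M)$.
Hence
\[
\alpha\wedge\pi^*\theta^{n-1}=\bar\partial(s\,\pi^*u)=d(s\,\pi^*u).
\]
Stokes' theorem now gives $\int_{W'}\sqrt{-1}\,\alpha\wedge\bar\alpha\wedge\pi^*\theta^{n-1}=0$. This is
impossible, since the integrand is positive on a dense open set.
\end{proof}

\section{Foliations}\label{sec:fol}

\subsection{Foliations and twisted forms}

A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\sF\subsetneq T_X$ that is closed
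under the Lie bracket. Its canonical class is defined by $\sO_X(-K_\sF)\simeq\det(\sF)$. When $\sF$ has
codimension $1$, its \emph{normal class} is
\[
N_\sF=K_\sF-K_X.
\]
Such a foliation is the kernel of a section $\omega$ of $\Omega^{[1]}_X(N_\sF)$ that has no zeros in
codimension $1$ and satisfies $\omega\wedge d\omega=0$. In particular, normal classes are compatible with
pullback by smooth morphisms.

The next lemma is standard.

\begin{lemma}\label{lem:descent}
Let $\psi\colon X\map Z$ be a dominant rational map of normal varieties. If its general fibers are
irreducible and tangent to a codimension $1$ foliation $\sF$, then $\sF$ is defined by the pullback of a
rational $1$-form on $Z$.
\end{lemma}

\begin{proof}
For a suitably ordered transcendence basis $z_1,\dots,z_m$ of $\bC(Z)$, the foliation is defined by a form
$\eta=dz_1+\sum_{j\ge2}g_j\,dz_j$ with $g_j\in\bC(X)$. If $v$ is a rational vector field tangent to the
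fibers, then
\[
0=\iota_v(\eta\wedge d\eta)=-\eta\wedge\sum_{j\ge2}v(g_j)\,dz_j.
\]
Thus $v(g_j)=0$ for all $v$ and $j$, and so $g_j\in\bC(Z)$.
\end{proof}

\subsection{Fano foliations}

\begin{prop}\label{prop:notnef}
Let $\sF$ be a codimension $1$ foliation on a factorial klt projective variety $X$ of dimension at least
$2$. If $-K_\sF$ is ample, then $-N_\sF=K_X-K_\sF$ is not nef.
\end{prop}

\begin{proof}
Let $\mu\colon\tilde X\to X$ be a log resolution, and set $M=\mu^*(K_X-K_\sF)$. By \ref{say:klt}(5), the
form defining $\sF$ gives a nonzero section of $\Omega^1_{\tilde X}(-M)$. By \ref{say:klt}(1) and (2),
\[
H^1(\tilde X,\sO_{\tilde X}(M))=H^1(X,\sO_X(K_X-K_\sF))=0.
\]
If $K_X-K_\sF$ were nef, then $M$ would be semiample by \ref{say:klt}(3), against Lemma~\ref{lem:stokes}.
\end{proof}

\section{Foliations on del Pezzo varieties}\label{sec:cone}

This section contains the proof of Theorem~\ref{thm:cone}. We first recall what a cone is.

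\begin{defn}[{see \cite[1.1.8]{BS95}}]\label{def:cone}
Let $M$ be an ample Cartier divisor on a normal projective variety $Z$, and set
$B=\bigoplus_{k\ge0}H^0(Z,kM)$. The \emph{normal generalized cone} over $(Z,M)$ with vertex $\bP^{r-1}$ is
$X=\Proj B[s_1,\dots,s_r]$, where the $s_j$ are variables of degree $1$. It is polarized by $\sO_X(1)$.
Equivalently, $X$ is the image of $\bP_Z(\sO_Z(M)\oplus\sO_Z^{\oplus r})$ under the morphism given by a
large multiple of the tautological class.
\end{defn}

The complement of the vertex is a vector bundle of rank $r$ over $Z$. The lines in the fibers of the
projective bundle give a curve of degree $1$ through each point of $X$.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $R=\bigoplus_{k\ge0}H^0(X,kL)$. This is the ring of regular functions on the $\bC^*$-bundle
$U\to X_\reg$ associated with $L$. Every Weil divisor on $X$ is linearly equivalent to a multiple of $L$.
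So each prime divisor has a homogeneous equation in $R$, which we call a \emph{prime}, and homogeneous
elements factor uniquely into primes. Every nonzero element of $R_1$ is a prime.

Let $e$ be the Euler vector field on $U$. Since $N_\sF\sim L$, the foliation is given by a $1$-form
$\omega$ on $U$ of degree $1$, with no zeros in codimension $1$, such that
\[
\omega(e)=0,\qquad\iota_e\,d\omega=\omega,\qquad\omega\wedge d\omega=0.
\]
Hence $d\omega=\omega\wedge\gamma\ne0$ for some rational $1$-form $\gamma$. The distribution
$\sD=\ker d\omega=\ker\omega\cap\ker\gamma$ has rank $n-1$, and it is involutive because $d\omega$ is
closed. It does not contain $e$, so at a general point it projects isomorphically onto $\sF$.

Since $-K_X\sim(n-1)L$, there is a nowhere vanishing $(n+1)$-form $\Theta$ on $U$ of degree $n-1$. For
$f_1,\dots,f_{n-1}\in R$, define $\{f_1,\dots,f_{n-1}\}\in R$ by
\[
\{f_1,\dots,f_{n-1}\}\,\Theta=df_1\wedge\dots\wedge df_{n-1}\wedge d\omega.
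\]
This bracket is alternating and is a derivation in each entry. On homogeneous elements,
\begin{equation}\label{eq:degree}
\deg\{f_1,\dots,f_{n-1}\}=\deg f_1+\dots+\deg f_{n-1}-(n-2).
\end{equation}
A vector field obtained by fixing all entries but one lies in $\sD$, because
$\omega\wedge d\omega=\gamma\wedge d\omega=0$.

\medskip
\noindent\emph{Step 1. Vector fields of degree $0$ span $\sD$ at a general point.}

Take $s_1,\dots,s_n\in R_1$ and $\Gamma$ as in Corollary~\ref{cor:ladder}, and set
$\sigma=ds_1\wedge\dots\wedge ds_n$. Along the preimage $\hat\Gamma\subset U$ of $\Gamma$, the forms
$ds_1,\dots,ds_{n-1}$ are a basis of the conormal bundle. The restriction of $ds_n$ to $\hat\Gamma$
vanishes nowhere, since $ds_n(e)=s_n$ and the zeros of $s_n$ are simple. Thus $\sigma$ has no zero on
$\hat\Gamma$. Every prime divisor of $X$ is ample and so meets $\Gamma$. It follows that $\sigma$ has no
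zeros in codimension $1$.

Suppose that $\sigma\wedge\omega=0$. Then $\omega=\sum g_j\,ds_j$, where the functions $g_j$ have degree
$0$ and are regular wherever $\sigma\ne0$. They are therefore constant, and $d\omega=0$, which is false.
So $\sigma\wedge\omega\ne0$. Contracting the identity $\sigma\wedge d\omega=0$ with $e$ gives
\[
\sigma\wedge\omega=\sum_{j=1}^n\pm\,s_j\,\{s_1,\dots,\widehat{s_j},\dots,s_n\}\,\Theta.
\]
After renumbering, we may thus assume that $t=\{s_1,\dots,s_{n-1}\}$ is nonzero. The vector fields
\[
v_j=\{s_1,\dots,s_{j-1},\,\cdot\,,s_{j+1},\dots,s_{n-1}\},\qquad1\le j\le n-1,
\]
have degree $0$ by \eqref{eq:degree}. They satisfy $v_j(s_k)=t\,\delta_{jk}$ for $k\le n-1$, so they span
$\sD$ at a general point.

\medskip
\noindent\emph{Step 2. The foliation has a rational first integral.}

Let $G$ be the linear algebraic group of graded automorphisms of $R$ that fix $\omega$. Its Lie algebra
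$\mathfrak g$ consists of the derivations $w$ of degree $0$ with $\iota_wd\omega+d(\omega(w))=0$. In
particular, it contains the $v_j$.

We claim that $\omega(w)=0$ for all $w\in\mathfrak g$. If not, $s=\omega(w)\in R_1$ is a prime, and
\[
0=\iota_w(\omega\wedge d\omega)=s\,d\omega+\omega\wedge ds=s^2\,d(\omega/s).
\]
So $\omega/s$ is a closed rational $1$-form on $X$ whose only pole is a simple pole along the prime divisor
$\{s=0\}$. Its residue there is a nonzero constant. This contradicts the residue theorem on a general
complete intersection curve in $X_\reg$, and proves the claim.

The general orbits of the identity component of $G$ in $X$ are therefore tangent to $\sF$, and by Step 1
they have dimension $n-1$. By Rosenlicht's theorem \cite{Ros56}, general orbits are separated by invariant
rational functions. So $\sF$ has a nonconstant rational first integral.

\medskip
\noindent\emph{Step 3. The foliation is a pencil, and some member has two distinct components.}

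The rational first integrals form a field of transcendence degree $1$ that is algebraically closed in
$\bC(X)$. A resolution of $X$ has $H^1(\sO)=0$ by \ref{say:klt}(1) and (2), so this field is $\bC(h)$ for
some $h$. Write $h=f/g$ with $f,g\in R_k$ coprime. By Bertini's theorem, the general member of the pencil
$\langle f,g\rangle$ is a prime.

Let $p$ be a prime that occurs with multiplicity $m_p\ge1$ in some member. After a change of basis of the
pencil, $f=p^{m_p}u$, where $p$ does not divide $ug$. Then
\[
g\,df-f\,dg=p^{m_p-1}\big(m_p\,ug\,dp+p\,(g\,du-u\,dg)\big).
\]
Also, $h$ is constant on every divisor along which $g\,df-f\,dg$ vanishes. We conclude that, up to a
nonzero constant,
\begin{equation}\label{eq:pencil}
g\,df-f\,dg=\Big(\prod_pp^{\,m_p-1}\Big)\,\omega,
\end{equation}
and that
\begin{equation}\label{eq:invariant}
p\ \text{ divides }\ \omega\wedge dp\ \text{ for every prime factor $p$ of a member.}
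\end{equation}

Suppose that every member is a power of a prime, and let $p_1^{m_1},\dots,p_r^{m_r}$ be those with
$m_j\ge2$. Comparing degrees in \eqref{eq:pencil} gives
\[
2k-1=\sum_{j=1}^r\Big(k-\frac{k}{m_j}\Big).
\]
Each summand lies between $k/2$ and $k-1$. Hence $r=3$, and $\sum1/m_j>1$. The $m_j$ are pairwise coprime,
since otherwise the general member, written as $p_i^{m_i}-\tau p_j^{m_j}$ with $\tau\in\bC$, would factor.
So the $m_j$ are $2$, $3$ and $5$.

The quotient of $\bP^1$ by the icosahedral group is a cover $\bP^1\to\bP^1$ of degree $60$, with three
branch points and ramification indices $2$, $3$ and $5$. Place these points at the corresponding values of
$h$. Let $\pi\colon X'\to X$ be the normalization of $X$ in the field obtained by pulling back this cover
by $h$. It has degree $60$, because $\bC(h)$ is algebraically closed in $\bC(X)$. The multiplicities of the
three members equal the ramification indices, so $\pi$ is \'etale in codimension $1$ by Abhyankar's lemma.
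Thus $X'$ is klt, $-K_{X'}\sim(n-1)\pi^*L$, and $(\pi^*L)^n\ge60$. This contradicts
Corollary~\ref{cor:ladder}.

\medskip
\noindent\emph{Step 4. The ring $R$ is a polynomial ring in $n-2$ variables over a subring.}

Let $p$ and $p'$ be distinct prime factors of one member. The function $p^{\deg p'}/(p')^{\deg p}$ has a
zero and a pole in that member, so it is not in $\bC(h)$. Hence it is not killed by all the $v_j$. After
renumbering the $s_j$, and exchanging $p$ and $p'$ if necessary, we have $v_{n-1}(p)\ne0$.

By \eqref{eq:invariant}, $\omega\wedge dp=p\beta$ for a regular $2$-form $\beta$ on $U$. Then
$dp\wedge\beta=0$, and differentiating gives $d\omega\wedge dp=p\,d\beta$. So every bracket with $p$ as an
entry is divisible by $p$. In particular $\{s_1,\dots,s_{n-2},p\}=v_{n-1}(p)=\lambda p$, where
$\lambda\in\bC^*$ by \eqref{eq:degree}. We can therefore define derivations of $R$ by
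\[
\partial_j=\frac1{\lambda p}\,\{s_1,\dots,s_{j-1},\,\cdot\,,s_{j+1},\dots,s_{n-2},p\},
\qquad1\le j\le n-2.
\]
They satisfy $\partial_j(s_i)=\delta_{ij}$ for $i\le n-2$. They have degree $-1$, so they are locally
nilpotent. At a general point they form a basis of the involutive distribution $\sD\cap\ker dp$, which has
rank $n-2$. Their commutators lie in this distribution and kill $s_1,\dots,s_{n-2}$, so they vanish.
Taylor's formula, applied to one variable at a time, now gives
\[
R=B[s_1,\dots,s_{n-2}],\qquad B=\bigcap_j\ker\partial_j,
\]
with $s_1,\dots,s_{n-2}$ algebraically independent over the graded subring $B$.

\medskip
\noindent\emph{Step 5. Conclusion.}

The ring $B\simeq R/(s_1,\dots,s_{n-2})$ is normal of dimension $3$. Thus $Z=\Proj B$ is a normal surface,
isomorphic to the subscheme $\{s_1=\dots=s_{n-2}=0\}$ of $X$. Its twisting sheaves are the $\sO_Z(jM)$,
where $M=L|_Z$. By normality $B=\bigoplus_jH^0(Z,jM)$, so $(X,L)$ is the normal generalized cone over
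$(Z,M)$ with vertex $\bP^{n-3}$.

The vertex has codimension $3$, and its complement is a vector bundle over $Z$. Hence $Z$ is factorial and
klt, and pullback identifies $\Pic(Z)$ with $\Pic(X)$ and $M$ with $L$. By adjunction $-K_Z\sim M$. So
$\rho(Z)=1$, $i_Z=1$ and $i_X=n-1$.

Since $\omega(\partial_j)=0$ for all $j$, the fibers of $X\map Z$ are tangent to $\sF$. By
Lemma~\ref{lem:descent}, $\sF$ is the pullback of a foliation $\sG$ of rank $1$ on $Z$. From $N_\sF\sim L$
we get $N_\sG\sim M\sim-K_Z$. Thus $\sG\simeq\sO_Z$, which means that $\sG$ is generated by a global vector
field.
\end{proof}

\begin{exmp}
Case (1c) occurs in every dimension. Let $X\subset\bP(1^n,2,3)$ be the hypersurface
$w^2+z^3+x_1^5x_2=0$, and $L=\sO_X(1)$. It is the cone over a del Pezzo surface of degree $1$ with an $E_8$
point, polarized by its anticanonical class, so it is klt. Its ring is factorial by Nagata's criterion,
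applied to the prime $x_1$. The form
\[
\omega=\frac{2z\,dw-3w\,dz}{x_1^4}=\frac{3x_1x_2\,dz-5x_2z\,dx_1-x_1z\,dx_2}{w}
\]
has degree $1$, has neither zeros nor poles in codimension $1$, and defines the pencil
$\langle w^2,z^3\rangle$. The member found in Step 3 is $x_1^5x_2$.

In particular $H^0(X,\Omega^{[1]}_X(L))\ne0$ although $L^n=1$. So the vanishing stated in Lemma 2.8 of the
arXiv version of \cite{AD14} does not hold for all singular del Pezzo varieties. Our proof needs no
statement of that kind.
\end{exmp}

\section{Codimension 1 del Pezzo foliations}\label{sec:class}

We now prove Theorem~\ref{thm:main}. For the sake of the induction, we work with a numerical hypothesis,
which allows one more example.

\begin{thm}\label{thm:numerical}
Let $X$ be a factorial klt projective variety of dimension $n\ge3$, let $L$ be an ample Cartier divisor,
and let $\sF$ be a codimension $1$ foliation with $-K_\sF\equiv(n-2)L$. Then one of the following holds.
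\begin{enumerate}
\item[(A)] $(X,\sF)$ satisfies the conclusion of Theorem~\ref{thm:main}, and each point of $X$ lies on a
curve of $L$-degree $1$.
\item[(B)] $(X,L)\simeq(\bP^3,\sO(2))$, and $\sF$ is a pencil of planes.
\end{enumerate}
\end{thm}

\begin{say}[Setup]\label{say:setup}
Keep these hypotheses. Write $N=N_\sF$, and let $\omega$ be the twisted form that defines $\sF$. By
Proposition~\ref{prop:notnef}, we can apply \ref{say:klt}(4) to $D=-N$. Let $\phi\colon X\to Y$ and $H$ be
the resulting morphism and divisor. Modulo $\phi^*\Pic(Y)$, write
\[
L=lH,\qquad N=cH,\qquad-K_X=iH.
\]
Then $l$ and $c$ are positive integers, and
\begin{equation}\label{eq:index}
i=(n-2)l+c\ge n-1.
\end{equation}
\end{say}

\subsection{Contractions of fiber type}

\begin{lemma}\label{lem:fiber}
If $Y$ is a point, then Theorem~\ref{thm:numerical} holds for $X$. If $0<\dim Y<n$, then $Y$ is a curve,
and a general fiber $F$ satisfies $(F,L|_F)\simeq(\bP^{n-1},\sO(1))$ and $\omega|_F\ne0$.
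\end{lemma}

\begin{proof}
Let $F$ be a general fiber, of dimension $m\ge1$. It is klt, $-K_F\sim iH|_F$, and $F\setminus X_\reg$ has
codimension at least $2$ in $F$. If $i<m$, then \eqref{eq:index} forces $m=n$, $i=n-1$ and $l=c=1$, and (A)
holds by Theorem~\ref{thm:cone}. So assume that $i\ge m$. By Theorem~\ref{thm:ko}(2), $F$ is a projective
space or a quadric, with hyperplane class $H|_F$.

Suppose that $F$ is a quadric. It is normal, so its rank is at least $3$. Since $m=i\ge n-1$, the base $Y$
is a point or a curve. Every Weil divisor on $X$ restricts to a multiple of $H|_F$, and so has even degree
on $F$. If $Y$ is a point, then $F$ has rank at least $5$, because a quadric of smaller rank contains a
linear subspace of codimension $1$. If $Y$ is a curve, then $F$ has rank at least $4$. Otherwise the
generic fiber would be a cone over a conic defined over $\bC(Y)$. This conic has a rational point by
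Tsen's theorem, and the closure of the corresponding ruling would be a divisor of degree $1$ on $F$. Thus
Lemma~\ref{lem:forms} applies to $F$ in all cases.

Next, the restriction $\omega|_F\in H^0(F,\Omega^{[1]}_F(c))$ is nonzero. If it vanished for general $F$,
then by Lemma~\ref{lem:descent} the foliation would be defined by $\phi^*\eta$, for a rational $1$-form
$\eta$ on $Y$. By generic smoothness, $\phi^*\eta$ has no zeros or poles on $X_\reg$ over a dense open
subset of $Y$. Then $N|_F$ would be trivial, whereas $c\ge1$.

Lemma~\ref{lem:forms}(1) now gives $c\ge2$. Hence
\[
n\le(n-2)l+c=i\le m+1\le n+1,
\]
and only the following cases remain.
\begin{itemize}
\item $m=n$, $i=n+1$ and $(l,c)=(1,3)$. Then $X\simeq\bP^n$ and $N=\sO(3)$, that is, $\sF$ has degree $1$.
\item $m=n=3$, $i=4$ and $(l,c)=(2,2)$. Then (B) holds, by Lemma~\ref{lem:forms}(2).
\item $m=i=n$ and $(l,c)=(1,2)$. Then $X$ is a quadric of rank at least $5$, and $\sF$ is a pencil of
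hyperplane sections by Lemma~\ref{lem:forms}(2).
\item $m=n-1$, $i=n$ and $(l,c)=(1,2)$. Then $Y$ is a curve and $(F,L|_F)\simeq(\bP^{n-1},\sO(1))$.
\end{itemize}
In the first and third cases $X$ is Fano and covered by lines, so (A) holds.
\end{proof}

\begin{lemma}\label{lem:scroll}
If $Y$ is a curve, then \textup{(A)} holds.
\end{lemma}

\begin{proof}
Every fiber of $\phi$ is Cohen--Macaulay and has $L$-degree $1$, so it is integral. By semicontinuity and
Theorem~\ref{thm:ko}(1), every fiber is $(\bP^{n-1},\sO(1))$. Thus $X=\bP_Y(\sE)$ with tautological class
$L$, where $\sE=\phi_*\sO_X(L)$ is ample of rank $n$. In particular, $X$ is covered by lines. Since
$-K_X\sim nL-\phi^*(K_Y+\det\sE)$, we have
\[
N\sim2L-\phi^*A,\qquad\text{where }\deg A=\deg K_Y+\deg\sE.
\]

The image of $\omega$ in $H^0(X,\Omega^1_{X/Y}(N))=H^0(Y,(\wedge^2\sE)(-A))$ is a map
$\sO_Y(A)\to\wedge^2\sE$. It is nonzero by Lemma~\ref{lem:fiber}, and its general value is decomposable by
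Lemma~\ref{lem:forms}(2). So it factors through $\det\sK$ for a subbundle $\sK\subset\sE$ of rank $2$, and
$\deg\sK\ge\deg A$. The quotient $\sV=\sE/\sK$ is ample of rank $n-2\ge1$. Therefore
\[
0<\deg\sV\le-\deg K_Y.
\]
It follows that $Y\simeq\bP^1$, and that $\sV$ is $\sO(1)$, $\sO(2)$ or $\sO(1)^{\oplus2}$.

Let $q\colon Z=\bP_Y(\sK)\to Y$, with tautological class $L_Z$. The linear projection
$X\setminus\bP_Y(\sV)\to Z$ is a bundle of affine spaces, and $\bP_Y(\sV)$ has codimension $2$. On a general
fiber $F$ of $\phi$ we have $\omega|_F=\ell_0\,d\ell_1-\ell_1\,d\ell_0$, where $\ell_0$ and $\ell_1$ span
the fiber of $\sK$. So the fibers of the projection are tangent to $\sF$. By Lemma~\ref{lem:descent}, $\sF$
is the pullback of a foliation $\sG$ of rank $1$ on $Z$, and $\sG\ne T_{Z/Y}$ because $\omega|_F\ne0$. We
have
\[
N_\sG\sim2L_Z-q^*(K_Y+\det\sE)\qquad\text{and}\qquad-K_Z\sim2L_Z-q^*(K_Y+\det\sK).
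\]
Hence $\sG\simeq\sO_Z(-K_Z-N_\sG)\simeq q^*\det\sV$. In other words, $\sG$ is defined by a section of
$T_Z\otimes q^*\det(\sV)^*$.

Write $\sK\simeq\sO(a)\oplus\sO(b)$. We claim that $a=b$ if and only if $\deg\sV=2$. If $\deg\sV=2$, the
nonzero map $\sG\to q^*T_Y$ is an isomorphism. Then $\sG$ is a flat connection on $Z$ over the simply
connected curve $Y$, so $Z\simeq\bP^1\times\bP^1$ and $a=b$. If $a=b$, then $T_Z=T_{Z/Y}\oplus q^*T_Y$, and
there is no nonzero map $q^*\det\sV\to T_{Z/Y}$. Since $\sG$ is saturated, it equals $q^*T_Y$, and
$\deg\sV=2$.

If $\deg\sV=2$, then $2a+2=\deg\sE\ge n\ge3$, so $a\ge1$. Hence $\operatorname{Ext}^1(\sV,\sK)=0$, and we
are in case (2a) or (2b). If $\sV=\sO(1)$, then some summand $\sO(1)$ of the ample bundle $\sE$ maps
isomorphically onto $\sV$. So $\sE\simeq\sV\oplus\sK$, the bundle $\sK$ is ample, and we are in case (2c).
\end{proof}

\subsection{Birational contractions}

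\begin{lemma}\label{lem:birational}
Suppose that $\phi$ is birational, and let $\sF_Y$ be the foliation induced on $Y$. Then the exceptional
locus is a prime divisor $E$ that is mapped to a point, and there is a Cartier divisor $L_Y$ such that
\[
K_X\sim\phi^*K_Y+(n-1)E,\qquad L\sim\phi^*L_Y-E,\qquad N\sim\phi^*N_{\sF_Y}-E.
\]
Moreover, $(Y,L_Y,\sF_Y)$ satisfies the hypotheses of Theorem~\ref{thm:numerical}.
\end{lemma}

\begin{proof}
Among the irreducible components of the fibers of $\phi$, let $E$ be one of the largest dimension $m$. For
$t\le i$, the divisor $-tH-K_X$ is $\phi$-nef, and it is $\phi$-big because $\phi$ is birational. So
$R^m\phi_*\sO_X(-tH)=0$. Since $R^{m+1}\phi_*$ vanishes on coherent sheaves, it follows that
$H^m(E,\sO_E(-tH))=0$ for $t\le i$. Lemma~\ref{lem:top} gives $i\le m\le n-1$. By \eqref{eq:index}, we get
$m=i=n-1$ and $l=c=1$.

Thus $E$ is a Cartier divisor. By \ref{say:klt}(4), it is the whole exceptional locus, $Y$ is klt, and
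$-E=kH$ modulo $\phi^*\Pic(Y)$ for some $k\ge1$. By adjunction, the dualizing sheaf of $E$ is
$\sO_E(-(n-1+k)H)$. So $H^{n-1}(E,\sO_E(-tH))=0$ for $t<n-1+k$, and Lemma~\ref{lem:top} gives $k=1$.
Therefore $\Pic(X)=\bZ E\oplus\phi^*\Pic(Y)$. Pushing forward shows that $Y$ is factorial and gives the three
formulas. They imply that $-K_{\sF_Y}\equiv(n-2)L_Y$.

It remains to see that $L_Y$ is ample. Let $W\subset Y$ be a subvariety of dimension $d\ge1$, and
$W'\not\subset E$ its strict transform. Since $\phi^*L_Y\sim L+E$ is trivial on $E$,
\[
L_Y^d\cdot W=(L+E)\cdot L^{d-1}\cdot W'\ge L^d\cdot W'>0.
\]
We conclude by Nakai's criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}]
We use induction on $\rho(X)$. By Lemmas~\ref{lem:fiber} and \ref{lem:scroll}, it is enough to show that
$\phi$ is not birational. This is clear if $\rho(X)=1$. Suppose that $\phi$ is birational, keep the
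notation of Lemma~\ref{lem:birational}, and set $y=\phi(E)$. By induction, $(Y,L_Y,\sF_Y)$ satisfies (A) or
(B).

In case (A), take a curve of $L_Y$-degree $1$ through $y$, and let $C$ be its strict transform. Then
$1=L\cdot C+E\cdot C\ge2$, which is absurd.

In case (B), $E$ has discrepancy $2$ over the point $y\in\bP^3$. Let $E_0$ be the exceptional divisor of
the blowup of $y$. Any other divisor over $y$ is exceptional over this blowup with center in $E_0$, so its
discrepancy over $\bP^3$ is at least $1+2=3$. Hence $E$ and $E_0$ define the same valuation. Near $y$, a
pencil of planes is given by $dx_1$ or by $x_1\,dx_2-x_2\,dx_1$, in coordinates centered at $y$. The
pullbacks of these forms vanish along $E_0$ to order $0$ and $2$. But $N\sim\phi^*N_{\sF_Y}-E$ says that
the order is $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $-K_\sF\sim_\bQ(n-2)L$ for an ample Cartier divisor $L$, so Theorem~\ref{thm:numerical} applies. A
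pencil of planes in $\bP^3$ has index $2$, and is therefore not a del Pezzo foliation. So (A) holds.
\end{proof}

\end{document}
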